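# Bases for the symmetric $\mathfrak{gl}_N$ state spaces of all vinyl graphs, and Marino's rank conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marino proved that her "d.u.r. set" is a basis of the symmetric $\mathfrak{gl}_1$ state space of a vinyl graph whose labels are at most 2. We prove this for all vinyl graphs, over $\mathbb Z$. We then extend it to a canonical integral basis of the symmetric $\mathfrak{gl}_N$ state space for every $N$, equivariant or not. We also prove Marino's conjecture that the symmetric $\mathfrak{gl}_N$ homology of a knot has $N$ times the rank of its reduced triply graded homology.

## 1. Introduction

### 1.1 Setting

A *web* is an upward-oriented planar graph obtained by stacking merges and splits. Its edge labels $\ell(e)\ge 0$ are additive at each vertex. Edges labelled 0 may be added or erased freely. If the bottom and top labels of a web $W$ agree, its annular closure $\widehat W$ is a *vinyl graph*. The *level* $n$ is the sum of the labels at any height.

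Write $\Lambda(X)$ for the ring of integral symmetric polynomials in an alphabet $X$. Write $\Lambda(X)_{\le d}$ for those of degree at most $d$ in each variable.

Give each edge $e$ of a web or vinyl graph $G$ an alphabet $X_e$ of size $\ell(e)$. Let $A(G)$ be the quotient of $\bigotimes_e\Lambda(X_e)$ by the *dot migration* relations $p(X_e)=p(X_{e'}\sqcup X_{e''})$. Here $p$ is symmetric, and $e$ is the thick edge at a vertex with thin edges $e',e''$.

At a split vertex $v$, let $X_v$ and $Y_v$ be the alphabets of the upper-left and upper-right edges, of sizes $l_v$ and $r_v$. Put
$$V(G)=\bigotimes_{v\text{ split}}\Lambda(Y_v)_{\le l_v}.$$
This group maps naturally to $A(G)$. It has a basis of products $\prod_v s_{\lambda_v}(Y_v)$ of Schur polynomials, where $\lambda_v$ has at most $r_v$ parts, each at most $l_v$. This basis is Marino's *d.u.r. set* $\mathrm{DUR}(G)$.

A *coloring* $c$ assigns to each edge $e$ an $\ell(e)$-element subset of $\{1,\dots,n\}$. At each vertex the thick edge carries the union of the other two subsets, and at each height the subsets partition $\{1,\dots,n\}$. Substituting the corresponding variables into $f\in A(G)$ gives $f(c)\in\mathbb Z[x_1,\dots,x_n]$. For a vinyl graph $\Gamma$, put
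$$Q(c)=\prod_{v\text{ split}}\ \prod_{i\in c(X_v),\,j\in c(Y_v)}(x_i-x_j),\qquad \langle f\rangle=\sum_c\frac{f(c)}{Q(c)}.$$
The evaluation $\langle f\rangle$ lies in $\Lambda_n=\Lambda(x_1,\dots,x_n)$; see [RW22] and [Mar, §2].

Let $\Bbbk$ be a commutative ring without $\mathbb Z$-torsion, and let $P\in\Bbbk[x]$ be monic of degree $N\ge1$. Put $I_P=(P(x_1),\dots,P(x_n))$. Let $\varepsilon_P(h)$ be the coefficient of $(x_1\cdots x_n)^{N-1}$ in the remainder of $h$ modulo $I_P$. The *state space* is
$$\mathscr S_P(\Gamma)=(\Bbbk\otimes A(\Gamma))\big/\text{radical of the form }(f,g)\mapsto\varepsilon_P\langle fg\rangle .$$
This is the foam-free form of the definition in [RW20, §5.1]. The *equivariant* theory has $\Bbbk=\mathbb Q[T_1,\dots,T_N]^{S_N}$ and $P=\prod_i(x-T_i)$. For $\Bbbk=\mathbb Z$ and $P=x^N$ we write $\mathscr S_N(\Gamma)$. Thus $\mathscr S_1(\Gamma)$ is Marino's integral state space.

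### 1.2 Previous results

Robert and Wagner [RW20], building on Cautis [Cau] and Queffelec–Rose–Sartori [QRS], constructed the symmetric link homologies over $\mathbb Q$. They computed the graded ranks of the state spaces and obtained a spectral sequence from triply graded homology to symmetric homology.

Marino [Mar, Theorem 1.1] proved that $\mathrm{DUR}(\Gamma)$ is a basis of $\mathscr S_1(\Gamma)$ when all labels are 1 or 2. Her proof also covers some auxiliary graphs with larger labels. She left two questions open.

* She expected the basis theorem to hold for all vinyl graphs.
* She conjectured that symmetric $\mathfrak{gl}_1$ homology has the same rank as the reduced triply graded homology $\overline{\mathrm{HHH}}$, and expected $N$ times that rank for $\mathfrak{gl}_N$. Her evidence was a computer calculation for small knots.

The second question concerns knots, since $\overline{\mathrm{HHH}}$ is infinite-dimensional for links with several components. I know of no later solution to either question.

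### 1.3 New results

**Theorem A.** For every vinyl graph $\Gamma$, the set $\mathrm{DUR}(\Gamma)$ is a $\mathbb Z$-basis of $\mathscr S_1(\Gamma)$.

For general $N$, put $\delta_c(i)=\sum_{v:\,i\in c(Y_v)}l_v$ and
$$F_N(\Gamma)=\{f\in A(\Gamma):\ \deg_{x_i}f(c)\le N-1+\delta_c(i)\text{ for all }c\text{ and }i\}.$$
Write $\Gamma=\Gamma_1+\dots+\Gamma_N$ if the $\Gamma_j$ are labellings of the underlying graph of $\Gamma$, each nonnegative and additive at the vertices, whose sum is $\ell$.

**Theorem B.** Let $\Gamma$ be any vinyl graph and let $N\ge1$.

1. For every $\Bbbk$ and $P$ as above, the natural map $\Bbbk\otimes F_N(\Gamma)\to\mathscr S_P(\Gamma)$ is an isomorphism.
2. The group $F_N(\Gamma)$ has a canonical homogeneous basis indexed by
$$\bigsqcup_{\Gamma=\Gamma_1+\dots+\Gamma_N}\mathrm{DUR}(\Gamma_1)\times\dots\times\mathrm{DUR}(\Gamma_N).$$
For $N=1$ it is the d.u.r. set.

So one set of integral decorations is a basis for all $P$ of degree $N$ at once. For $N\ge2$ its elements are specified by interpolation conditions (§6) rather than by a product formula.

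**Theorem C.** Let $K$ be a knot.

1. Let $(\Bbbk,P)$ be $(\mathbb Q,x^N)$ or the equivariant pair. The uncolored symmetric $\mathfrak{gl}_N$ homology of $K$ is isomorphic to
$$\overline{\mathrm{HHH}}(K)\otimes_{\mathbb Q}\Bbbk[y]/(P(y)).$$
In particular it is free of rank $N\cdot\dim\overline{\mathrm{HHH}}(K)$.
2. For every color $k\ge1$, the rational $k$-colored symmetric $\mathfrak{gl}_1$ homology of $K$ is isomorphic to its reduced $k$-colored triply graded homology.

The gradings and the colored reduction are described in §7. That section is independent of §§2–6.

For Theorems A and B we follow Marino in transporting decorations along digon, tree and square relations. We organize the induction as in the annular evaluation algorithm of Queffelec and Rose [QR]. The new point is that the square relation, for arbitrary labels on its uprights, respects the d.u.r. spans as an *exact sequence*. Its splitting need not respect them. For general $N$ we interpret these spans as sections of line bundles on spaces of divisors on $\mathbb P^1$.

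## 2. Webs and bimodules

We use the following classical facts: the Schubert basis and Poincaré duality for the equivariant cohomology of a Grassmannian. Multiplication gives an isomorphism
$$\Lambda(X\sqcup Y)\otimes\Lambda(Y)_{\le|X|}\ \cong\ \Lambda(X)\otimes\Lambda(Y).\tag{1}$$
Moreover, summing $fg/\prod_{x\in X,y\in Y}(x-y)$ over all ways of dividing the variables between $X$ and $Y$ gives a perfect $\Lambda(X\sqcup Y)$-bilinear form.

Let $W$ be a web, and let $R$ be the tensor product of the rings $\Lambda(X_e)$ over its bottom edges. Define the top ring in the same way. Then $A(W)$ is a bimodule over these two rings. Build $W$ from the bottom up. A merge leaves the ring $A(W)$ unchanged, and a split extends it by a base change of (1). Hence
$$A(W)=R\otimes V(W).\tag{2}$$

Composing the forms at the splits gives a perfect $R$-bilinear form $\int_W fg$ on $A(W)$. For any coloring $c_0$ of the bottom edges,
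$$\Big(\int_W f\Big)(c_0)=\sum_{c\text{ extending }c_0}\frac{f(c)}{Q(c)}.$$

If the top and bottom labels agree, then $A(\widehat W)$ is the quotient of $A(W)$ in which the two actions of $R$ are made equal.

**Lemma 1.** Let $W,W'$ have the same sequence of labels at both tops and both bottoms. Every bimodule map $\phi:A(W)\to A(W')$ descends to a map $\mathscr S_P(\widehat W)\to\mathscr S_P(\widehat{W'})$.

*Proof.* Let $\phi^*$ be the adjoint of $\phi$ for the perfect forms above. For $p$ in the top ring,
$$\int_{W'}p\,\phi(f)\,g=\int_{W'}\phi(pf)\,g=\int_W p\,f\,\phi^*(g).$$
Evaluate at $c_0$, and group the colorings on each side by their restriction $c_1$ to the top. The ring homomorphisms $p\mapsto p(c_1)$ into $\mathbb Q(x_1,\dots,x_n)$ are distinct, hence linearly independent over that field. So the two sides agree for each $c_1$ separately.

Taking $c_1=c_0$ and summing over $c_0$ gives $\langle\phi(f)g\rangle=\langle f\phi^*(g)\rangle$. Thus $\phi$ maps the radical into the radical. ∎

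## 3. Strict sequences

Call a bimodule map $A(W)^k\to A(W')^{k'}$ *strict* if it sends $V(W)^k$ into $V(W')^{k'}$. A *strict sequence* is a sequence of strict maps
$$0\to A(W_1)^{k_1}\to A(W_2)^{k_2}\to A(W_3)^{k_3}\to0$$
that is split exact as a sequence of bimodules. The splitting need not be strict. We allow $k_i=0$, so strict isomorphisms are included.

By (2), a strict sequence is obtained from
$$0\to V(W_1)^{k_1}\to V(W_2)^{k_2}\to V(W_3)^{k_3}\to0\tag{3}$$
by tensoring with the nonzero free abelian group $R$. Therefore (3) is exact.

Stacking and juxtaposing webs corresponds to taking tensor products, both for $A$ and for $V$. So a strict sequence remains strict when its three webs are inserted into the same larger web.

**Digon move.** By (1), the bimodule of a digon with sides $l,r$ is strictly isomorphic to $\binom{l+r}{r}$ copies of the bimodule of a single edge.

**Tree moves.** The two ways of merging three edges have the same bimodule, and both have $V=\mathbb Z$. The two ways of splitting an edge into three edges, with alphabets $X,Y,Z$ from left to right, also have the same bimodule. This identification is strict because
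$$\Lambda(Y\sqcup Z)_{\le|X|}\cdot\Lambda(Z)_{\le|Y|}\ \subseteq\ \Lambda(Y)_{\le|X|}\cdot\Lambda(Z)_{\le|X|+|Y|}.$$

**Square move.** Let $W_0$ consist of two vertical strands labelled $a,b\ge1$. Obtain $W_+$ from it by adding a rightward rung labelled 1 and, above that, a leftward rung labelled 1. Obtain $W_-$ by adding these rungs in the opposite order.

**Lemma 2.** There is a strict sequence
$$0\to A(W_+)\to A(W_-)\to A(W_0)^{b-a}\to0\qquad\text{if }a\le b,$$
$$0\to A(W_0)^{a-b}\to A(W_+)\to A(W_-)\to0\qquad\text{if }a\ge b.$$

*Proof.* Let $X,Y$ be the bottom alphabets and $X',Y'$ the top alphabets, so that $R=\Lambda(X)\otimes\Lambda(Y)$. Let $z$ and $w$ be the variables of the rightward and leftward rungs. Write $\chi_X(t)=\prod_{x\in X}(t-x)$. Splitting off one variable adjoins a root of the corresponding polynomial, so
$$A(W_+)=\frac{R[z,w]}{(\chi_X(z),\ (w-z)\chi_Y(w))},\qquad A(W_-)=\frac{R[z,w]}{(\chi_Y(w),\ (z-w)\chi_X(z))}.$$

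In both rings the top action is given by
$$\sum_j e_j(X')t^j=\frac{1+wt}{1+zt}\sum_j e_j(X)t^j,\qquad \sum_j e_j(Y')t^j=\frac{1+zt}{1+wt}\sum_j e_j(Y)t^j.$$
Use these formulas to let the polynomial generators $e_1(X'),\dots,e_a(X')$ and $e_1(Y'),\dots,e_b(Y')$ of the top ring act on $R[z,w]$. The top and bottom actions then agree modulo $z-w$.

Let $J$ be the ideal generated by $(z-w)\chi_X(z)$ and $(z-w)\chi_Y(w)$, and put
$$M_d=\{h\in R[z,w]:\deg_t h(t,t)<d\}\,/\,J.$$
Since the two actions agree modulo $z-w$, this is a sub-bimodule of $R[z,w]/J$. Dividing $h(t,t)$ by $\chi_X(t)$, or by $\chi_Y(t)$, gives
$$R[z,w]/J=M_a\oplus\chi_X(z)R[z]=M_b\oplus\chi_Y(w)R[w].$$
The second summands are the ideals generated by $\chi_X(z)$ and by $\chi_Y(w)$. Hence the natural maps $M_a\to A(W_+)$ and $M_b\to A(W_-)$ are isomorphisms. The same division gives
$$M_b=M_a\oplus\bigoplus_{0\le i<b-a}R\,z^i\chi_X(z)\quad(a\le b),\qquad M_a=M_b\oplus\bigoplus_{0\le i<a-b}R\,w^i\chi_Y(w)\quad(a\ge b).$$
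Each extra summand is killed by $z-w$, so it is a sub-bimodule isomorphic to $A(W_0)=R$.

Let $\sigma$ be the natural map $A(W_+)\cong M_a\to A(W_-)$. If $a\le b$, it is split injective with cokernel $R^{b-a}$. If $a\ge b$, it is split surjective with kernel $R^{a-b}$.

It remains to check strictness. The group $V(W_+)$ is spanned by the elements $z^ie_j(Y')$ with $i<a$. The group $V(W_-)$ is spanned by the elements $z^ie_j(Y^-)$ with $i\le a$, where $Y^-$ is the alphabet on the right upright between the rungs. In $W_-$ we have $Y'=Y^-\sqcup\{z\}$. The map $\sigma$ fixes $z^i$ for $i<a$ and commutes with the top action. Therefore
$$\sigma\big(z^ie_j(Y')\big)=z^ie_j(Y^-)+z^{i+1}e_{j-1}(Y^-)\ \in\ V(W_-).$$

So $\sigma=\mathrm{id}_R\otimes\sigma_V$ for a map $\sigma_V:V(W_+)\to V(W_-)$. The remaining term of the sequence is $R\otimes D$, where $D$ is the cokernel or kernel of $\sigma_V$. Since $R\otimes D$ is free over $R$, the finitely generated group $D$ is free. The two actions on $R\otimes D$ agree. Hence a $\mathbb Z$-basis of $D$ identifies this bimodule with $A(W_0)^{|a-b|}$ and makes the whole sequence strict. ∎

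Consider a property of vinyl graphs, and a strict sequence of webs whose top and bottom labels agree. Say that a term $A(W)^k$ has the property if $k=0$ or $\widehat W$ has it. Call the property *stable* if, whenever two terms of such a sequence have it, so does the third.

**Proposition 3.** A stable property that holds for all unions of concentric labelled circles holds for all vinyl graphs.

*Proof.* After adding 0-labelled edges, every vinyl graph is isotopic to a closed *ladder*. This consists of concentric circles, called uprights, with rungs joining adjacent uprights. Indeed, take $n$ uprights and keep the strands on the leftmost ones. Perform each merge or split by one rung, and shift the other strands by rungs carrying their whole label.

On a rung labelled $k\ge2$, insert a digon with sides $1$ and $k-1$. Two tree moves turn it into two consecutive rungs with these labels. By stability, it therefore suffices to treat ladders all of whose rungs are labelled 1.

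For each gap between cyclically consecutive rungs, form the number $\sum_j j\,a_j$, where $a_j$ is the label of the $j$-th upright in that gap. Let $\omega\ge0$ be the sum of these numbers over all gaps. We induct on the number of rungs, and then on $\omega$. A ladder without rungs is a union of circles.

A rightward rung raises $\sum_j ja_j$ by one, and a leftward rung lowers it by one. So a closed ladder with rungs has both kinds, and some rightward rung is immediately followed by a leftward one. Cut the annulus elsewhere. There are three cases.

* The two rungs join different pairs of uprights. Exchanging their order is an isotopy or a tree move, and it lowers $\omega$ by 2.
* They join the same pair, and the right upright is labelled 0 just below them. They form a digon, which we remove.
* They form the web $W_+$ of Lemma 2. Replacing it by $W_-$ lowers $\omega$ by 2, and replacing it by $W_0$ removes two rungs.

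In each case, stability and the induction hypothesis give the property. ∎

## 4. Proof of Theorem A

Consider the property that $V(\Gamma)\to\mathscr S_1(\Gamma)$ is bijective.

For a union of circles, $V(\Gamma)=\mathbb Z$. The evaluation preserves degree, and $\langle1\rangle$ is the number of colorings, which is nonzero. So $\mathscr S_1(\Gamma)=\mathbb Z\cdot1$ and the property holds.

A strict sequence is split, so by Lemma 1 it induces a short exact sequence of state spaces. The exact sequence (3) maps to this sequence, and the squares commute. By the snake lemma, if two of the three vertical maps are bijective, so is the third. The property is stable, and Proposition 3 proves Theorem A. ∎

*Remark.* Theorem A gives a basis of $\mathscr S_1(\Gamma)\otimes\mathbb F_p$ for every prime $p$. The radical must be taken before reducing modulo $p$. For example, two circles labelled 1 have $\langle1\rangle=2$.

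## 5. Proof of Theorem B(1)

### 5.1 Circles

**Lemma 4.** Let $\Gamma$ be a union of circles labelled $a_1,\dots,a_m$, and put $S=S_{a_1}\times\dots\times S_{a_m}$. Then the radical in $\Bbbk\otimes A(\Gamma)=\Bbbk[x_1,\dots,x_n]^S$ is the intersection of this ring with $I_P$. In particular, Theorem B(1) holds for $\Gamma$.

*Proof.* We have $\varepsilon_P\langle f\rangle=(n!/|S|)\,\varepsilon_P(f)$. So the invariants in $I_P$ lie in the radical.

Conversely, let $f$ lie in the radical. For any polynomial $g$,
$$|S|\,\varepsilon_P(fg)=\varepsilon_P\Big(f\sum_{s\in S}sg\Big)=0.$$
The ring $\Bbbk$ is torsion-free, and $\varepsilon_P$ defines a perfect form on $\Bbbk[x_1,\dots,x_n]/I_P$. Hence $f\in I_P$.

Finally, the remainder of an invariant polynomial is invariant. So each class has a unique invariant representative of degree less than $N$ in each variable. ∎

### 5.2 A vector bundle on projective space

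All schemes are over $\mathbb Z$. View $\mathbb P^a$ as the space of effective divisors of degree $a$ on $\mathbb P^1$. The divisors avoiding $\infty$ form $\mathbb A^a=\operatorname{Spec}\Lambda_a$. Trivialize $\mathcal O(1)$ there by the leading coefficient of the binary form. Then $H^0(\mathbb P^a,\mathcal O(d))=(\Lambda_a)_{\le d}$ for $d\ge0$.

Addition of divisors $\mathbb P^a\times\mathbb P^b\to\mathbb P^{a+b}$ is finite and flat. It pulls $\mathcal O(1)$ back to $\mathcal O(1,1)$, compatibly with these trivializations.

Let $G$ be a web or vinyl graph of level $n$. Let $\mathcal Z_G\subseteq\prod_e\mathbb P^{\ell(e)}$ be the closed subscheme on which the divisors are additive at each vertex. Summing the divisors at any height gives a finite map $\pi:\mathcal Z_G\to\mathbb P^n$, with $\pi^{-1}(\mathbb A^n)=\operatorname{Spec}A(G)$.

Let $\mathcal L_G$ be the tensor product, over all splits $v$, of the pullbacks of $\mathcal O(l_v)$ from the factor $\mathbb P^{r_v}$ of the upper-right edge. Put $\mathcal E_G=\pi_*\mathcal L_G$. Then
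$$\mathcal E_G(\mathbb A^n)=A(G),\qquad V(G)=\bigotimes_vH^0(\mathbb P^{r_v},\mathcal O(l_v)).$$

All these constructions are $SL_2$-equivariant. Every geometric point of $\mathbb P^n$ can be moved into $\mathbb A^n$ by $SL_2$.

**Lemma 5.** For a vinyl graph $\Gamma$, the sheaf $\mathcal E_\Gamma$ is a vector bundle, and $H^0(\mathcal E_\Gamma(N-1))=F_N(\Gamma)$. An element $f\in A(\Gamma)$ is determined by its values $f(c)$.

*Proof.* Projectivity of $A(\Gamma)$ over $\Lambda_n$ holds for circles by (1). It is a stable property, because strict sequences split. So it holds for all $\Gamma$ by Proposition 3. By equivariance, all geometric fibres of $\mathcal E_\Gamma$ then have the same dimension. Since $\mathbb P^n$ is reduced, $\mathcal E_\Gamma$ is a vector bundle.

As $\mathbb P^n$ is normal, a section $f$ of $\mathcal E_\Gamma(N-1)$ over $\mathbb A^n$ extends globally if and only if it is regular at the generic point of the hyperplane at infinity. That point corresponds to a divisor without multiple points. We may test regularity after pulling back along the faithfully flat addition map $(\mathbb P^1)^n\to\mathbb P^n$.

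Over the locus where $x_1,\dots,x_n$ are distinct, a subdivisor of $x_1+\dots+x_n$ is locally given by a subset of $\{1,\dots,n\}$. So over this locus $\mathcal Z_\Gamma$ pulls back to a disjoint union of copies of the base, one for each coloring $c$. On copy $c$, the section is $f(c)$, and the line bundle $\mathcal L_\Gamma\otimes\pi^*\mathcal O(N-1)$ is
$$\mathcal O\big(N-1+\delta_c(1),\ \dots,\ N-1+\delta_c(n)\big).$$
Regularity along $x_i=\infty$ is exactly the degree bound defining $F_N(\Gamma)$.

If all $f(c)$ vanish, then $f$ vanishes generically, so $f=0$. ∎

**Lemma 6.** A strict sequence of webs with equal top and bottom labels induces an exact sequence
$$0\to\mathcal E_{\widehat W_1}^{k_1}\to\mathcal E_{\widehat W_2}^{k_2}\to\mathcal E_{\widehat W_3}^{k_3}\to0.$$
Over $\mathbb A^n$ this is the induced sequence of the modules $A(\widehat W_i)^{k_i}$.

*Proof.* Let $W$ have bottom and top labels $a_1,\dots,a_m$. The projection $\beta:\mathcal Z_W\to\prod_j\mathbb P^{a_j}$ to the bottom edges is a composite of base changes of addition maps. So it is finite and flat.

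The map $V(W)\otimes\mathcal O\to\beta_*\mathcal L_W$ is therefore an equivariant map of vector bundles. By (2) it is an isomorphism over $\mathbb A^n$. Hence it is an isomorphism everywhere.

Let $U\subseteq\mathbb P^n$ be a nonempty affine open set, and let $R_U$ be the coordinate ring of its preimage in $\prod_j\mathbb P^{a_j}$. We have shown that $\mathcal E_W(U)=R_U\otimes V(W)$. The top projection gives a second action of $R_U$ on this module. The subscheme $\mathcal Z_{\widehat W}\subseteq\mathcal Z_W$ is the locus where top and bottom agree. So $\mathcal E_{\widehat W}(U)$ is the quotient of $\mathcal E_W(U)$ in which the two actions are made equal.

Now tensor (3) with $R_U$. This gives an exact sequence of the modules $\mathcal E_{W_i}(U)^{k_i}$. Its maps commute with the top action over the dense open set $U\cap\mathbb A^n$. Since the modules are torsion-free, they commute with it over $U$.

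Passing to the quotients is right exact, and the resulting maps glue. The first map of sheaves is injective over $\mathbb A^n$, where the sequence splits. Its source is a vector bundle by Lemma 5, so it is injective everywhere. ∎

### 5.3 Conclusion

Fix $\Bbbk$ and $P$. Consider the following property of $\Gamma$:

> The map $\Bbbk\otimes H^0(\mathcal E_\Gamma(N-1))\to\mathscr S_P(\Gamma)$ is bijective, and $\Bbbk\otimes H^i(\mathcal E_\Gamma(N-1))=0$ for all $i>0$.

For circles, these groups are the cohomology of $\mathcal O(N-1,\dots,N-1)$ on a product of projective spaces. The higher cohomology vanishes, and Lemma 4 gives the bijection.

Given a strict sequence, twist the sequence of Lemma 6 by $\mathcal O(N-1)$ and take its long exact cohomology sequence. It remains exact after tensoring with the flat $\mathbb Z$-module $\Bbbk$. It maps to the short exact sequence of state spaces, continued by zeros. The five lemma shows that the property is stable.

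Proposition 3 and Lemma 5 now prove Theorem B(1). ∎

The image of $V(\Gamma)$ lies in $F_1(\Gamma)$, and both groups map isomorphically to $\mathscr S_1(\Gamma)$. So $\mathrm{DUR}(\Gamma)$ is a basis of $F_1(\Gamma)$.

## 6. Proof of Theorem B(2)

Fix $N\ge1$, and put
$$\mathcal T=\prod_{\Gamma=\Gamma'+\Gamma''}\mathscr S_N(\Gamma')\otimes\mathscr S_1(\Gamma'').$$
By Theorem B(1), each factor is a graded ring, free of finite rank over $\mathbb Z$, with degree-zero part $\mathbb Z$. Its elements of positive degree are nilpotent.

Let $n',n''$ be the levels of $\Gamma',\Gamma''$, and write $x',x''$ for their variables. Colorings $c'$ and $c''$ combine into a coloring $c$ of $\Gamma$, with $c'$ using the first $n'$ indices.

### 6.1 Interpolation at 0 and 1

Let $\rho:A(\Gamma)\to\mathcal T$ be the ring homomorphism that substitutes $X_e=X'_e\sqcup(1+X''_e)$ in each factor.

**Lemma 7.** For $\Bbbk=\mathbb Z$ and $P=x^N(x-1)$, the map $\rho$ induces an isomorphism $\mathscr S_P(\Gamma)\cong\mathcal T$.

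*Proof.* It suffices to check surjectivity modulo each prime $p$. Let $\mathcal T_0$ be the image of $A(\Gamma)$ in $\mathcal T/p\mathcal T$, which is a product of finite local rings with residue field $\mathbb F_p$.

In the residue field of the factor $(\Gamma',\Gamma'')$, the polynomial $\chi_{X_e}(t)$ becomes $t^{\ell'(e)}(t-1)^{\ell''(e)}$. These polynomials determine the factor. So the factors define distinct maximal ideals of $\mathcal T_0$, and $\mathcal T_0$ contains the idempotent of each factor.

By Hensel's lemma, the coprime factorization $t^{\ell'(e)}\cdot(t-1)^{\ell''(e)}$ lifts to the corresponding local factor of $\mathcal T_0$. By uniqueness of the lift in $\mathcal T/p\mathcal T$, the lifted polynomials are $\chi_{X'_e}(t)$ and $\chi_{X''_e}(t-1)$. Their coefficients, for all $e$, generate the factor. So $\rho$ is surjective.

Next we find the kernel. The number $\varepsilon_P(h)$ is the sum of the iterated residues of $h/\prod_iP(x_i)$ at the points of $\{0,1\}^n$. For the symmetric polynomial $h=\langle f\rangle$, all $\binom n{n'}$ points with $n'$ zeros contribute equally.

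Expand at the point whose first $n'$ coordinates are 0 and whose others are 1. Sort the colorings by the decomposition $\Gamma'+\Gamma''$ traced out by the first $n'$ indices and by the rest. Each $Q(c)$ is $Q(c')Q(c'')$ times factors $\pm(x'_i-1-x''_j)$. The product of these extra factors is the value at $(c',c'')$ of a fixed element of $A(\Gamma')\otimes A(\Gamma'')$ with constant term $\pm1$. The same is true of the factors $x_i'-1$ and $(1+x_j'')^N$ of $\prod_iP(x_i)$. Therefore
$$\varepsilon_P\langle f\rangle=\sum_{\Gamma=\Gamma'+\Gamma''}\binom n{n'}\big(\varepsilon_{x^N}\langle\cdot\rangle\otimes\varepsilon_x\langle\cdot\rangle\big)\big((u\,\rho(f))_{\Gamma',\Gamma''}\big)$$
for a unit $u\in\mathcal T$ independent of $f$.

Thus the form defining $\mathscr S_P(\Gamma)$ is the pullback along $\rho$ of a nondegenerate form on $\mathcal T$. Since $\rho$ is surjective, the radical is $\ker\rho$. ∎

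### 6.2 Interpolation at 0 and ∞

The map $\rho$ is not homogeneous. We repair this by moving the point 1 to $\infty$.

Let $f\in F_{N+1}(\Gamma)=H^0(\mathcal E_\Gamma(N))$. Pull this section back along the addition map $\mathcal Z_{\Gamma'}\times\mathcal Z_{\Gamma''}\to\mathcal Z_\Gamma$. Restrict it to the chart where the divisors on $\Gamma'$ avoid $\infty$ and those on $\Gamma''$ avoid 0, using the inverse coordinate on $\Gamma''$. The result is an element $\tau f\in A(\Gamma')\otimes A(\Gamma'')$. With $d_i=N+\delta_c(i)$, it is given by
$$(\tau f)(c',c'')=f(c)(x',1/x'')\prod_{j>n'}(x''_j)^{d_j}.\tag{4}$$
Taking classes in all factors defines a map $\tau:F_{N+1}(\Gamma)\to\mathcal T$.

**Proposition 8.** The map $\tau$ is an isomorphism.

*Proof.* The transformation $x\mapsto x/(1-x)$ comes from $SL_2(\mathbb Z)$. It induces an automorphism $\gamma$ of $F_{N+1}(\Gamma)$, given by
$$(\gamma f)(c)=f(c)\Big(\frac{x}{1-x}\Big)\prod_i(1-x_i)^{d_i}.$$
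By Theorem B(1) and Lemma 7, the map $\rho\gamma:F_{N+1}(\Gamma)\to\mathcal T$ is an isomorphism.

Let $\varphi$ be the substitution $x'\mapsto x'/(1-x')$, $x''\mapsto-x''/(1+x'')$. It is an automorphism of the completion of $A(\Gamma')\otimes A(\Gamma'')$ with respect to degree. Comparing values on colorings gives
$$\rho\gamma f=\prod_{i\le n'}(1-x'_i)^{d_i}\prod_{j>n'}(1+x''_j)^{d_j}\cdot\varphi(\tau f).$$
The prefactor comes from a fixed element with constant term 1, so it is a unit. It remains to show that $\varphi$ descends to an automorphism of $\mathscr S_N(\Gamma')\otimes\mathscr S_1(\Gamma'')$.

The evaluation on $\Gamma'$ is $\Lambda_{n'}$-linear. So Lemma 4, for a single circle, shows that $g$ lies in the radical if and only if $\langle gh\rangle\in I_{x^N}$ for all $h$. The radical contains all elements of large degree, so we may work in the completion.

The substitution $\varphi$ preserves $I_{x^N}$. It multiplies each $x_i'-x_j'$ by $(1-x_i')^{-1}(1-x_j')^{-1}$. Hence $\varphi\langle h\rangle=\langle u'\varphi(h)\rangle$ for a fixed unit $u'$ of the completed ring $A(\Gamma')$. It follows that $g$ lies in the radical if and only if $\varphi(g)$ does. The same argument applies to $\Gamma''$. ∎

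### 6.3 The basis

Put $\mathcal B_1(\Gamma)=\mathrm{DUR}(\Gamma)$, and define recursively
$$\mathcal B_{N+1}(\Gamma)=\tau^{-1}\Big(\bigsqcup_{\Gamma=\Gamma'+\Gamma''}\{b'\otimes b'':\ b'\in\mathcal B_N(\Gamma'),\ b''\in\mathrm{DUR}(\Gamma'')\}\Big).$$
By Theorem A, Theorem B(1) and Proposition 8, the set $\mathcal B_N(\Gamma)$ is a basis of $F_N(\Gamma)$ for every $N$. It has the stated index set.

By (4), the map $\tau$ is homogeneous if $b'\otimes b''$ is given the degree
$$\deg b'-\deg b''+Nn''+\sum_v l_v\,r_v''.$$
Here $\deg$ is polynomial degree, and $r''_v$ is the label in $\Gamma''$ of the upper-right edge at $v$. So the basis is homogeneous. This proves Theorem B(2). ∎

## 7. Proof of Theorem C

### 7.1 Known input

Let $K$ be the closure of a braid on $m$ strands, all labelled $k$. In this section,
$$R=\mathbb Q\otimes\Lambda(X_1)\otimes\dots\otimes\Lambda(X_m),\qquad |X_s|=k.$$
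Let $C$ be the Rickard complex of the braid, which for $k=1$ is its Rouquier complex. It is a bounded complex of sums of shifted bimodules $\mathbb Q\otimes A(W)$.

Put $H=\Bbbk\otimes\mathrm{HH}_*(R,C)$, where Hochschild homology is taken term by term. Let $d$ be the differential induced from $C$. The space $H$ has an internal degree $q$, in which the variables have degree 2. It also has a Hochschild degree $a$, and a degree $t$ that $d$ raises by one.

Choose homogeneous polynomial generators $u_i$ of $R$. The Hochschild homology of a bimodule $M$ is computed by the Koszul complex $M\otimes\bigwedge(\theta_i)$ with differential $\sum_i(u_i-u_i')\,\partial/\partial\theta_i$. Here primes denote the top action, and $\theta_i$ has the same $q$-degree as $u_i$.

A $\Bbbk$-linear derivation $\eta$ of $\Bbbk\otimes R$ acts on $H$ by
$$\iota_\eta=\sum_i\eta(u_i)\,\partial/\partial\theta_i.$$
This is the cap product with $\eta\in\mathrm{HH}^1$, so it does not depend on the generators. The operators $\iota_\eta$ anticommute and square to zero, and $\iota_{r\eta}=r\iota_\eta$. With the usual sign rule, they anticommute with every operator induced by a bimodule endomorphism of $C$ of odd $t$-degree.

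We use two known results.

**(H1)** ([RW20, §§5.2–5.3 and 6]; the non-equivariant differential is due to Cautis [Cau].) Let $\xi=\sum_xP(x)\,\partial/\partial x$, summed over all $mk$ variables. The homology of $H$ with respect to $\iota_\xi$ is concentrated in Hochschild degree 0, where it is the complex of symmetric state spaces. Hence, up to an overall grading shift, the symmetric homology is the homology of $(H,d+\iota_\xi)$. Its homological degree is $t-a$, and its quantum degree is $q+2(N-1)a$.

**(H2)** (Dot sliding; see [GH] for $k=1$, and [RoW, HRW] in general.) The actions on $C$ of a symmetric polynomial at the two ends of one strand of the braid are homotopic through bimodule maps.

### 7.2 Changing the derivation

Let $\mathfrak u\subseteq\Bbbk\otimes R$ be the ideal generated by the differences $p(X_s)-p(X_1)$, for all $s$ and all symmetric $p$.

**Lemma 9.** If two derivations $\xi_1,\xi_2$ differ by a derivation with values in $\mathfrak u$, then
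$$(H,d+\iota_{\xi_1})\cong(H,d+\iota_{\xi_2}).$$
If both are homogeneous of degree $2(N-1)$, the isomorphism preserves $t-a$ and $q+2(N-1)a$.

*Proof.* The top and bottom actions of $R$ agree on $H$. Since $K$ is a knot, the braid permutes its strands cyclically. So (H2) shows that each generator of $\mathfrak u$, and hence each $r\in\mathfrak u$, acts on $H$ as $dh+hd$. Here $h$ is induced by bimodule maps and has $t$-degree $-1$. In particular, $h$ commutes with $R$ and anticommutes with every $\iota_\eta$.

The difference $\xi_2-\xi_1$ is a sum of derivations $r\eta$, with $r\in\mathfrak u$ and $\eta=\partial/\partial u_i$. It suffices to treat one such term, so assume $\xi_2=\xi_1+r\eta$. As in the standard proof that homotopic maps have isomorphic cones, put
$$\Phi=1+h\iota_\eta.$$
Since $(h\iota_\eta)^2=-h^2\iota_\eta^2=0$, the map $\Phi$ is invertible. It commutes with $\iota_{\xi_1}$, and
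$$d\Phi-\Phi d=(dh+hd)\iota_\eta=r\iota_\eta,\qquad \Phi\, r\iota_\eta=r\iota_\eta.$$
Therefore
$$\Phi\,(d+\iota_{\xi_1}+r\iota_\eta)=(d+\iota_{\xi_1})\,\Phi.$$

In the homogeneous case, choose $r$ and $h$ homogeneous. Then $h\iota_\eta$ changes $(q,a,t)$ by $(2(N-1),-1,-1)$, so it preserves both gradings. ∎

### 7.3 The uncolored case

Let $k=1$, and put $y=(x_1+\dots+x_m)/m$. Let $\bar R$ be the subring generated by the differences $x_i-x_j$. Since $y$ is symmetric,
$$R=\bar R\otimes\mathbb Q[y],\qquad C=\bar C\otimes\mathbb Q[y],$$
where $\bar C$ is the reduced Rouquier complex. The reduced triply graded homology $\overline{\mathrm{HHH}}(K)$ is the homology of $(\mathrm{HH}_*(\bar R,\bar C),d)$ [Kho].

The derivation $\partial_y=\sum_i\partial/\partial x_i$ kills $\bar R$ and sends $y$ to 1. The difference
$$\xi-P(y)\partial_y=\sum_i\big(P(x_i)-P(y)\big)\,\partial/\partial x_i$$
has values in $\mathfrak u$. By Lemma 9,
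$$(H,d+\iota_\xi)\ \cong\ \big(\mathrm{HH}_*(\bar R,\bar C),d\big)\otimes_{\mathbb Q}\Big(\Bbbk[y]\,\theta\xrightarrow{\ P(y)\ }\Bbbk[y]\Big).$$
The second factor has homology $\Bbbk[y]/(P(y))$. By (H1) and the Künneth formula, this proves Theorem C(1).

Up to an overall shift, a class of tridegree $(q,a,t)$, multiplied by $y^i$, lands in homological degree $t-a$ and quantum degree $q+2(N-1)a+2i$.

### 7.4 The colored case

Reduced colored homology (cf. [Wed]) is obtained by closing all strands but the first, and setting the alphabet of the open strand to zero. We use the following precise model.

Let $p_j$ be the $j$-th power sum, and put $\Delta_{s,j}=p_j(X_s)-p_j(X'_s)$ for $1\le j\le k$. Let $H'$ be the termwise Koszul homology of $C$ for the elements $\Delta_{s,j}$ with $s\ge2$. The reduced $k$-colored homology is the total homology of the Koszul complex of $p_1(X_1),\dots,p_k(X_1)$ on $(H',d)$.

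Take $\Bbbk=\mathbb Q$ and $P=x$. Use the following polynomial generators of $R$:
$$y_j=\frac1m\sum_sp_j(X_s),\qquad u_{s,j}=p_j(X_s)-p_j(X_1)\qquad(1\le j\le k,\ 2\le s\le m).$$
Each $y_j$ is symmetric in all the variables, so $y_j-y_j'$ acts by zero on $C$. Equivalently, $\sum_s\Delta_{s,j}=0$ on $C$. It follows that
$$u_{s,j}-u'_{s,j}=\Delta_{s,j}+\sum_{r\ge2}\Delta_{r,j}.$$
For each $j$, this is a linear change of the elements $\Delta_{2,j},\dots,\Delta_{m,j}$ with determinant $m\neq0$. Hence
$$H\cong H'\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_k),$$
where $\theta_j$ is the Koszul generator of $y_j$.

The derivation $\xi$ is now the Euler derivation
$$\xi=\sum_jj\,y_j\,\frac{\partial}{\partial y_j}+\sum_{s,j}j\,u_{s,j}\,\frac{\partial}{\partial u_{s,j}}.$$
Both $u_{s,j}$ and $y_j-p_j(X_1)$ lie in $\mathfrak u$. So by Lemma 9 we may replace $\iota_\xi$ by $\sum_jj\,p_j(X_1)\,\partial/\partial\theta_j$. After rescaling the $\theta_j$, the resulting complex is the one defining reduced colored homology. By (H1), this proves Theorem C(2). ∎

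*Remark.* The appendix of [Mar] also prints values for some knots of braid index 5, outside the range in which agreement with $\overline{\mathrm{HHH}}$ is claimed there. A few of these values disagree with Theorem C. For example, the entry for the two-bridge knot $10_{33}$ has total rank 67 rather than 65. That entry is incorrect for an independent reason. The knot is amphichiral and mirroring dualizes the complex, but the printed $q^0$-coefficient $4t+10+5t^{-1}$ is not symmetric under $t\mapsto t^{-1}$.
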